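\documentclass[a4paper]{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newtheorem*{cts_extension_theorem}{Continuous Extension Theorem}
\newtheorem*{CT_theorem}{Cannon-Thurston Theorem}
\newtheorem*{minimal_theorem}{Minimal Compactification Theorem}
\newtheorem*{janiszewski_theorem}{Janiszewski's Theorem}
\newtheorem*{moore_theorem}{Moore's Theorem}
\newtheorem*{zippin_theorem}{Zippin's Theorem}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\rF}{\mathfrak{F}}
\newcommand{\Orb}{\overline{P}}
\newcommand{\Ball}{\overline{\bH^3}}
\DeclareMathOperator{\diam}{diam}

\title[Sphere-filling curves from quasigeodesic flows]{A short proof that quasigeodesic flows give sphere-filling curves}
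\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Frankel's theorem that the endpoint maps of a quasigeodesic flow on a closed hyperbolic 3-manifold extend continuously to the end compactification of the orbit space, producing a $\pi_1$-equivariant sphere-filling curve. The proof uses the convexity of a Euclidean ball and Janiszewski's theorem. The convexity argument also shows that the completion of any complete transversal in its inner diameter metric is a closed disc with a $\pi_1$ action. This constructs an equivariant sphere-filling curve without using leaves, ends or circular orders.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Background and motivation}
When a closed hyperbolic 3-manifold fibers over the circle, the inclusion of a lifted fiber into $\bH^3$ extends to the circle at infinity, which it maps onto the whole sphere at infinity. This is the theorem of Cannon and Thurston \cite{CannonThurston}. Frankel \cite{Frankel15} proved that the fiber can be replaced by a complete transversal to any lifted quasigeodesic flow. The circle is then the universal circle of Calegari \cite{Calegari}, attached to the orbit space as in \cite{Frankel13}. Fenley \cite{Fenley} independently treated flows that are also pseudo-Anosov.

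Frankel's theorem is an input to his proof that quasigeodesic flows have closed orbits \cite{Frankel18}, to his proof with Landry of Calegari's conjecture \cite{FrankelLandry}, and to recent work on foliations \cite{FLT}. We know of no proof for general quasigeodesic flows other than the original one.

Most of that proof is spent on two facts about the positive endpoint map. The first is a finiteness property for the components of preimages of open sets, obtained from a three-case analysis and a diagonal argument. The second is that when a closed union of leaves separates two points, a single leaf does. It is obtained by studying frontiers of complementary regions, using Hausdorff limits of leaves and the circular order on their ends.

We keep Frankel's outline and give direct proofs of both facts. For the first, we project a straight segment to the orbit space and stop when it reaches a compact set. For the second, we take a minimal separating union of leaves and observe that all leaves meet at the point at infinity, so that Janiszewski's theorem applies. Neither argument involves ends or limits of sets.

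The first argument applies to transversals as well as to endpoint maps. In that form it produces a compactification by itself, so the existence of the sphere-filling curve does not depend on the universal circle constructions of \cite{Calegari} and \cite{Frankel13}.

\subsection{Statement of results}
Throughout, $M$ is a closed hyperbolic 3-manifold and $\rF$ is a \emph{quasigeodesic flow} on $M$: its flowlines lift to quasi-isometrically embedded lines in $\bH^3$. Let $\pi: \bH^3 \to P$ be the projection to the space of lifted flowlines, which is a plane, and let $e^\pm: P \to S^2_\infty$ record their forward and backward endpoints. We write $\Orb = P \sqcup S^1_u$ for the end compactification, recalled in Section~\ref{sec:Closures}. A \emph{transversal} is a continuous section $\psi: P \to \bH^3$ of $\pi$.

Section~\ref{sec:Main} proves the following two theorems of \cite{Frankel15}.

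\begin{cts_extension_theorem}
Each of $e^+$ and $e^-$ extends uniquely to a continuous map $\Orb \to S^2_\infty$. The two extensions have the same restriction $e$ to $S^1_u$.
\end{cts_extension_theorem}

\begin{CT_theorem}
Every transversal extends uniquely to a continuous map $\Orb \to \bH^3 \cup S^2_\infty$. Its restriction to $S^1_u$ is $e$, which is $\pi_1(M)$-equivariant and maps onto $S^2_\infty$.
\end{CT_theorem}

Section~\ref{sec:Minimal} is not needed for these. It builds a disc and the extensions together, directly from a transversal.

\begin{minimal_theorem}
The completion $X$ of a transversal in its inner diameter metric is a closed disc with interior $P$. The action of $\pi_1(M)$, the maps $e^\pm$ and all transversals extend continuously to $X$, and these maps restrict to a single equivariant surjection $\partial X \to S^2_\infty$.

If $Y$ is any closed disc with interior $P$ to which $e^+$ extends continuously, then the identity of $P$ extends to a continuous map $Y \to X$. In particular, $X$ does not depend on the transversal.
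\end{minimal_theorem}

We do not revisit the application to closed orbits in \cite{Frankel15}, since closed orbits are now known always to exist \cite{Frankel18}.

\subsection{Future directions}
Together the theorems give a canonical equivariant map $\Orb \to X$. We do not determine whether it is always injective. Frankel works with a variant of $\Orb$ in \cite[Theorem~4.1]{Frankel18}, and it would be natural to compare that variant with $X$ and to develop the later theory directly on $X$.

\subsection{Acknowledgements}
The outline of Section~\ref{sec:Main}, including the final counting argument, is due to Frankel. Lemmas~\ref{lemma:Small} and~\ref{lemma:Countable} and their proofs are his Lemmas~2.1 and~2.6, in the numbering of the arXiv version of \cite{Frankel15}. Lemma~\ref{lemma:Components} extends his Corollary~2.3, and Lemma~\ref{lemma:OneLeaf} is his Corollary~2.9; here it is the proofs that are new. No result of \cite{Frankel15} is assumed.

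Passing to a minimal separator is a classical device in plane topology. The inner diameter metric is due to Mazurkiewicz, and its use to complete plane regions with Sierpi\'nski's property~S is found in Whyburn's book \cite{Whyburn}.

\section{Quasigeodesic flows and the end compactification} \label{sec:Main}
\subsection{Quasigeodesic flows}
We use the following results of Calegari \cite{Calegari}.
\begin{itemize}
	\item There is a constant $C$ such that every lifted flowline is within Hausdorff distance $C$ of a geodesic (Lemma~3.10, with the Morse lemma).
	\item The space $P$ is homeomorphic to $\bR^2$ (Theorem~3.12).
	\item The maps $e^\pm$ are continuous (Lemma~4.3).
	\item Every component of a point preimage of $e^+$ or $e^-$ is noncompact (Lemma~4.8).
\end{itemize}
A \emph{leaf} will mean a component of a point preimage of $e^+$. Thus the leaves partition $P$ into closed, connected, noncompact sets. The last of the four results is used only in Sections~\ref{sec:Closures} and~\ref{sec:Unions}.

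Identify $\Ball = \bH^3 \cup S^2_\infty$ with the closed unit ball in $\bR^3$. From now on, distances and diameters in $\Ball$ are Euclidean. We write $p \to \infty$ when $p$ leaves every compact subset of $P$.

\begin{lemma} \label{lemma:Small}
The diameter of $\pi^{-1}(p)$ tends to $0$ as $p \to \infty$.
\end{lemma}
\begin{proof}
Let $B_r$ be the closed hyperbolic ball of radius $r$ about the origin. If $p$ is outside the compact set $\pi(B_{r+C})$, then $\pi^{-1}(p)$ lies in the hyperbolic $C$-neighborhood of a geodesic that misses $B_r$. Such neighborhoods become uniformly small as $r \to \infty$.
\end{proof}

\subsection{Sequences of flowlines}
Call a continuous map $f: P \to \Ball$ a \emph{selection} if $f(p)$ lies in the closure of the flowline $\pi^{-1}(p)$ for every $p$. The maps $e^\pm$ and all transversals are selections.

\begin{lemma} \label{lemma:Components}
Let $f$ be a selection, let $f(p_n) \to a$, and let $O \subset \Ball$ be an open set containing $a$. Then some component of $f^{-1}(O)$ contains $p_n$ for infinitely many $n$.
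\end{lemma}
\begin{proof}
Put
\[ B = \{ y \in \bH^3 : |y - a| < \epsilon \}, \qquad Q = \{ y \in \Ball : |y - a| \leq 2\epsilon \}, \]
where $\epsilon > 0$ is small enough that $Q \subset O$. Discarding finitely many terms, we have $|f(p_n) - a| < \epsilon$, and hence $p_n \in \pi(B)$, for all $n$. By Lemma~\ref{lemma:Small} there is a compact set $D \ni p_1$ outside of which all flowlines have diameter at most $\epsilon$. Then $f$ maps $\pi(B) \setminus D$ into $Q$.

Since $B$ is convex, there is a path in $\pi(B)$ from $p_n$ to $p_1$. Stop it when it first meets $D$. As $Q$ is closed and contains $f(p_n)$, the stopped path lies in $f^{-1}(Q)$. So the component of $f^{-1}(O)$ containing $p_n$ meets $D \cap f^{-1}(Q)$. The components are disjoint open sets that cover this compact set, so only finitely many of them meet it.
\end{proof}

\subsection{Closures of leaves} \label{sec:Closures}
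An \emph{end} of a closed set $K \subset P$ is a choice of a component of $K \setminus D$ for each bounded $D \subset P$, compatible with inclusions. Write $\cE(K)$ for the set of ends of $K$. The ends of the components of point preimages of $e^+$ and $e^-$ form a circularly ordered set $\cE$, from which the universal circle $S^1_u$ and the end compactification are built in \cite{Frankel13}. We need these properties of that construction.
\begin{enumerate}
	\item[(E1)] The space $\Orb = P \sqcup S^1_u$ is a closed disc with interior $P$, and the action of $\pi_1(M)$ extends to it (Theorem~7.9).
	\item[(E2)] There is a map $\phi: \cE \to S^1_u$, with countable point preimages, that preserves the circular order of triples with distinct images (Construction~7.3).
	\item[(E3)] For each leaf $K$, the set $\overline{K} \cap S^1_u$ is the closure of $\phi(\cE(K))$ (Lemma~7.8).
	\item[(E4)] Two ends of one leaf never alternate with two ends of another leaf in the circular order (Proposition~6.9).
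\end{enumerate}

\begin{lemma} \label{lemma:Countable}
A point $x \in S^1_u$ lies in the closure of only countably many leaves.
\end{lemma}
\begin{proof}
By (E2), only countably many leaves have an end in $\phi^{-1}(x)$. If $K$ is any other leaf with $x \in \overline{K}$, then by (E3) the set $\phi(\cE(K))$ accumulates on $x$ from the left or from the right. If two leaves did so from the same side, we could pick four ends from them alternately, each with image closer to $x$ than the last, contrary to (E4). So there are at most two such leaves.
\end{proof}

\subsection{Unions of leaves} \label{sec:Unions}
A closed subset of the plane or the sphere \emph{separates} two points of its complement if it meets every path between them. We use the following classical fact; see \cite[Section~1.1]{Pommerenke}.

\begin{janiszewski_theorem}
Let $F_1, F_2$ be closed subsets of the 2-sphere with connected intersection. If $F_1 \cup F_2$ separates two points, then $F_1$ or $F_2$ separates them.
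\end{janiszewski_theorem}

\begin{lemma} \label{lemma:OneLeaf}
If a closed union of leaves $A \subset P$ separates $u$ from $v$, then so does one of the leaves in $A$.
\end{lemma}
\begin{proof}
Consider the closed unions of leaves in $A$ that separate $u$ from $v$. Since paths are compact, the intersection of a chain of these is another one. By Zorn's lemma we may therefore assume that $A$ is minimal.

Suppose that $A$ is not a single leaf. Then $A = A_1 \cup A_2$, where each $A_i$ is a closed union of leaves and $A_i \neq A$. Indeed, if $e^+$ takes two values on $A$, intersect $A$ with the preimages of the two closed hemispheres bounded by the bisector of these values. If $e^+$ is constant on $A$, then $A$ is disconnected, and any partition into two nonempty closed sets will do.

Now work in the sphere $P \cup \{\infty\}$ with the closed sets $F_i = A_i \cup \{\infty\}$. Every leaf is connected and has $\infty$ in its closure. Since $F_1 \cap F_2$ consists of $\infty$ and a union of leaves, it is connected. By Janiszewski's theorem $A_1$ or $A_2$ separates $u$ from $v$, contradicting minimality.
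\end{proof}

\subsection{Extending the endpoint maps}

\begin{theorem} \label{theorem:Main}
The map $e^+$ extends continuously to $\Orb$.
\end{theorem}
\begin{proof}
It suffices to show that $e^+$ has a limit at each $x \in S^1_u$, because the limits of a continuous map from a dense subspace to a metric space define a continuous extension. Suppose instead that $p_n, q_n \in P$ both converge to $x$, while $e^+(p_n) \to a$ and $e^+(q_n) \to b \neq a$. By Lemma~\ref{lemma:Countable} we can choose $0 < r < |a - b|$ so that no leaf in
\[ A = \{ p \in P : |e^+(p) - a| = r \} \]
has $x$ in its closure.

Apply Lemma~\ref{lemma:Components} with $O = \{ y : |y - a| \neq r \}$. After passing to subsequences, the $p_n$ lie in one component $U$ of $P \setminus A$ and the $q_n$ lie in one component $V$. These are distinct, since $|e^+ - a|$ is less than $r$ on $U$ and greater than $r$ on $V$. By Lemma~\ref{lemma:OneLeaf}, a leaf $K \subset A$ separates $p_1$ from $q_1$.

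Since $\Orb$ is a disc and $x \notin \overline{K}$, there is a neighborhood $N$ of $x$ that misses $K$ and has $N \cap P$ path connected. It meets both $U$ and $V$. So $U \cup (N \cap P) \cup V$ contains a path from $p_1$ to $q_1$ that avoids $K$, a contradiction.
\end{proof}

The remaining assertions hold for any compactification.

\begin{proposition} \label{prop:Selections}
Let $Y$ be a compact metrizable space containing $P$ as a dense open subset. If one selection extends continuously to $Y$, then every selection does, uniquely. All of the extensions restrict to the same map $e: Y \setminus P \to S^2_\infty$, and $e$ is surjective. If the action of $\pi_1(M)$ extends to $Y$, then $e$ is equivariant.
\end{proposition}
\begin{proof}
By Lemma~\ref{lemma:Small}, the difference of two selections extends continuously by zero on $Y \setminus P$. So all selections extend, with the boundary values of $e^+$. Uniqueness and equivariance follow from the density of $P$.

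The image of $e$ is compact and nonempty. It is also $\pi_1(M)$-invariant, being the set of limits of sequences $e^+(p_n)$ with $p_n \to \infty$. Since $M$ is closed, every orbit in $S^2_\infty$ is dense, so $e$ is surjective.
\end{proof}

Theorem~\ref{theorem:Main} and Proposition~\ref{prop:Selections}, with $Y = \Orb$, prove the Continuous Extension Theorem and the Cannon-Thurston Theorem.

\section{Transversals and the minimal compactification} \label{sec:Minimal}
From Section~\ref{sec:Main} we now use only Lemmas~\ref{lemma:Small} and~\ref{lemma:Components} and Proposition~\ref{prop:Selections}, none of which involves leaves.

Fix a transversal $\psi$. The \emph{inner diameter metric} on $P$ is
\[ \rho(p, q) = \inf \{ \diam \psi(\gamma) : \gamma \text{ is a path in } P \text{ from } p \text{ to } q \}. \]
We have $\rho(p,q) \geq |\psi(p) - \psi(q)|$. Since $\psi$ is an embedding and $P$ is locally path connected, $\rho$ is a metric that induces the topology of $P$. By definition,
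\begin{equation} \label{eq:Diam}
	\diam_\rho W \leq \diam \psi(W) \quad \text{for every path connected } W \subset P.
\end{equation}
Let $X$ be the completion of $(P, \rho)$ and put $R = X \setminus P$. The map $\psi$ is 1-Lipschitz, so it extends to $X$. Also, $P$ is open in $X$ because it is locally compact and dense. Closures are taken in $X$ from now on.

\begin{lemma} \label{lemma:Peano}
The space $X$ is compact. Each $x \in X$ has arbitrarily small neighborhoods of the form $\overline{W}$, with $W \subset P$ path connected. In particular, $X$ is a locally connected continuum.
\end{lemma}
\begin{proof}
Any sequence in $P$ has a subsequence on which $\psi$ converges. By Lemma~\ref{lemma:Components} and \eqref{eq:Diam}, for each $\epsilon > 0$ infinitely many of its terms lie in a set of $\rho$-diameter at most $\epsilon$. So $P$ is totally bounded and $X$ is compact.

Let $W$ be the union of all paths $\gamma$ in $P$ that have $\diam \psi(\gamma) < 2\epsilon$ and both endpoints in the open $\epsilon$-ball about $x$. Any two points of $P$ in this ball are joined by such a path. So $W$ is path connected and $\overline{W}$ contains the ball. By \eqref{eq:Diam}, $\overline{W}$ lies within $3\epsilon$ of $x$.
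\end{proof}

We recognize $X$ by two classical characterizations; see \cite[Section~2-5]{HockingYoung} for the first, and \cite{Zippin} or \cite[Chapter~III]{Wilder} for the second. An arc \emph{spans} a set if it meets the set in exactly its two endpoints.

\begin{moore_theorem}
A metric continuum with more than one point that is disconnected by the removal of any two distinct points is a circle.
\end{moore_theorem}

\begin{zippin_theorem}
Let $J$ be a circle in a locally connected metric continuum $Z$. Suppose that some arc spans $J$, that every spanning arc disconnects $Z$, and that no proper closed subset of a spanning arc disconnects $Z$. Then $Z$ is a closed disc with boundary $J$.
\end{zippin_theorem}

\begin{proposition} \label{prop:Disc}
The space $X$ is a closed disc with boundary $R$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:Selections}, $\psi(R) = S^2_\infty$, so $R$ has more than one point. Let $a, b \in R$ be distinct. Each is the limit of a sequence in $P$, whose consecutive terms can be joined by paths with $\rho$-diameters tending to $0$. Concatenation gives a path from $a$ to $b$ that otherwise stays in $P$, and its image contains a spanning arc from $a$ to $b$.

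Let $\alpha$ be any such arc. Then $\ell = \alpha \cap P$ is a properly embedded line. By the Schoenflies theorem we can identify $P$ with $\bR^2$ so that $\ell$ is an axis, bounding closed half-planes $H_1$ and $H_2$. A point outside $\alpha$ has a neighborhood $\overline{W}$ as in Lemma~\ref{lemma:Peano} that misses $\alpha$, and hence misses one of the $H_i$. Therefore
\[ \overline{H_1} \cup \overline{H_2} = X, \qquad \overline{H_1} \cap \overline{H_2} = \alpha, \]
and $\alpha$ disconnects $X$. A proper closed subset $F \subset \alpha$ omits a point of $\ell$, so $P \setminus F$ is connected. As this is dense in $X \setminus F$, the set $F$ does not disconnect $X$.

The set $R_i = \overline{H_i} \cap R$ is a continuum, since it is the decreasing intersection of the closures of the connected sets $\{ p \in H_i : \|p\| \geq n \}$. We have $R_1 \cup R_2 = R$ and $R_1 \cap R_2 = \{a, b\}$. So $R$ is a continuum, and $R \setminus \{a, b\}$ is the disjoint union of the nonempty relatively closed sets $R_i \setminus \{a, b\}$. By Moore's theorem $R$ is a circle, and Zippin's theorem applies.
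\end{proof}

\begin{lemma} \label{lemma:Universal}
Let $Y$ be a closed disc with interior $P$, and let $h: P \to P$ be continuous. If $\psi \circ h$ extends continuously to $Y$, then $h$ extends to a continuous map $Y \to X$.
\end{lemma}
\begin{proof}
Each $y \in Y$ has neighborhoods $N$ for which $N \cap P$ is path connected and $\psi(h(N \cap P))$ is arbitrarily small. By \eqref{eq:Diam}, $h(N \cap P)$ then has arbitrarily small $\rho$-diameter. Since $X$ is complete, $h$ has a limit at $y$.
\end{proof}

\begin{proof}[Proof of the Minimal Compactification Theorem]
By Propositions~\ref{prop:Disc} and~\ref{prop:Selections}, $X$ is a closed disc to which all selections extend. For $g \in \pi_1(M)$ the map $g^{-1} \circ \psi \circ g$ is a selection, and $g$ acts continuously on $\Ball$, so $\psi \circ g$ extends to $X$. By Lemma~\ref{lemma:Universal}, $g$ extends to a continuous map $X \to X$. Since $P$ is dense, these extensions form an action by homeomorphisms. The assertions about the boundary map now follow from Proposition~\ref{prop:Selections}.

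If $e^+$ extends to a closed disc $Y$ with interior $P$, then so does $\psi$, and Lemma~\ref{lemma:Universal} extends the identity to a map $Y \to X$. Applied to the completions of two transversals, this gives mutually inverse homeomorphisms between them.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Calegari}
D.~Calegari, \emph{Universal circles for quasigeodesic flows}, Geom. Topol. \textbf{10} (2006), 2271--2298.

\bibitem{CannonThurston}
J.~W. Cannon and W.~P. Thurston, \emph{Group invariant Peano curves}, Geom. Topol. \textbf{11} (2007), 1315--1355.

\bibitem{Fenley}
S.~R. Fenley, \emph{Quasigeodesic pseudo-Anosov flows in hyperbolic 3-manifolds and connections with large scale geometry}, Adv. Math. \textbf{303} (2016), 192--278.

\bibitem{FLT}
S.~R. Fenley, M.~P. Landry and S.~J. Taylor, \emph{Simultaneous universal circles and continuous extension}, arXiv:2607.05703.

\bibitem{Frankel13}
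S.~Frankel, \emph{Quasigeodesic flows and M\"obius-like groups}, J. Differential Geom. \textbf{93} (2013), 401--429; arXiv:1112.3772.

\bibitem{Frankel15}
S.~Frankel, \emph{Quasigeodesic flows and sphere-filling curves}, Geom. Topol. \textbf{19} (2015), 1249--1262; arXiv:1210.7050.

\bibitem{Frankel18}
S.~Frankel, \emph{Coarse hyperbolicity and closed orbits for quasigeodesic flows}, Ann. of Math. (2) \textbf{188} (2018), 1--48.

\bibitem{FrankelLandry}
S.~Frankel and M.~Landry, \emph{From quasigeodesic to pseudo-Anosov flows}, arXiv:2510.02217.

\bibitem{HockingYoung}
J.~G. Hocking and G.~S. Young, \emph{Topology}, Addison-Wesley, 1961.

\bibitem{Pommerenke}
Ch.~Pommerenke, \emph{Boundary behaviour of conformal maps}, Grundlehren Math. Wiss. 299, Springer, 1992.

\bibitem{Whyburn}
G.~T. Whyburn, \emph{Analytic topology}, Amer. Math. Soc. Colloq. Publ. 28, 1942.

\bibitem{Wilder}
R.~L. Wilder, \emph{Topology of manifolds}, Amer. Math. Soc. Colloq. Publ. 32, 1949.

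\bibitem{Zippin}
L.~Zippin, \emph{A characterisation of the closed 2-cell}, Amer. J. Math. \textbf{55} (1933), 207--217.

\end{thebibliography}

\end{document}
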